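\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lf}{\mathfrak{f}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[CPA-structures]{CPA-structures on perfect Lie algebras in arbitrary characteristic}
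\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commutative post-Lie algebra, symmetric biderivation, simple modular Lie algebra, taut Lie algebra}

\begin{abstract}
We determine all commutative post-Lie algebra structures, or CPA-structures, on perfect and on semisimple Lie algebras
of any dimension over any field. The new case is characteristic $2$. There the structures on a perfect Lie algebra
correspond to its decompositions into two commuting perfect ideals, and a simple Lie algebra carries only the trivial
and the adjoint structure. This follows from an optimal result on the second derived algebra of an arbitrary Lie algebra.
In characteristic different from $2$ we show that already every symmetric biderivation of a simple Lie algebra is zero,
which answers a question of Bre\v{s}ar and Zhao. These proofs use no classification. We also prove the conjecture of
Burde and Moens on taut Lie algebras for all fields of characteristic $p>3$, and for the $26$-dimensional simple
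constituent of $\Lf_4$ in characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

Post-Lie algebras go back to work of Vallette on operads and partition posets \cite{VAL}, and post-Lie algebra
structures on pairs of Lie algebras describe affine actions on nilpotent Lie groups \cite{BDV}. The commutative ones,
called {\em CPA-structures}, were singled out by Burde and Dekimpe \cite{BD}. A recurring theme is that Lie algebras
which are far from solvable carry very few of them. In characteristic zero only the trivial structure exists on
finite-dimensional perfect Lie algebras \cite{BM1} and on loop algebras \cite{BUZ}.

The modular case was taken up by Burde and Moens \cite{BM2}. Their main result, Theorem $5.7$, says that a
finite-dimensional central simple Lie algebra of characteristic $p>3$ has only the trivial CPA-structure. The proof
rests on the classification of simple modular Lie algebras, which implies the Zassenhaus conjecture that $\Out(\Lg)$ is
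solvable. This conjecture fails for $p=2$ and $p=3$, see \cite{BM2,BMP}. So their general results in these characteristics
assume that $\Lg$ is {\em taut}, meaning that all homomorphisms $\Lg\to\Der(\Lg)$ have image in $\Inn(\Lg)$. For $p=2$
the Lie bracket itself is a CPA-structure, the {\em adjoint} one. They show that a taut simple Lie algebra then has no
further non-trivial structure, and they conjecture that all simple modular Lie algebras are taut.

Recently Abdelwahab, Abdurasulov and Kaygorodov \cite{AAK} found the identity $[x,y]\cdot(z\cdot w)=0$ for complex
CPA-structures, and deduced triviality on complex perfect Lie algebras of any dimension. Their computation divides only
by $4$, so it applies whenever $p\neq 2$. For $p=2$ the identity is false, as the adjoint structure shows.

In this article we remove all remaining hypotheses. Our main result, Theorem \ref{main}, lists the CPA-structures on every
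perfect Lie algebra $\Lg$ over every field. For $p=2$ they are the products
\[
(a+b)\cdot(a'+b')=[a,a'],\qquad a,a'\in\La,\; b,b'\in\Lb,
\]
where $\Lg=\La+\Lb$ is a sum of two commuting perfect ideals. In particular, a simple Lie algebra of characteristic $2$ has
exactly two CPA-structures, whether it is taut or not. We also treat semisimple Lie algebras, which need not be perfect.
Both results come from Theorem \ref{structure}, which holds for arbitrary Lie algebras: with $L(x)y=x\cdot y$ we always have
\[
[[\Lg,\Lg],[\Lg,\Lg]]\subseteq \ker L+\ker(L+\ad).
\]
This is best possible in every characteristic.

For $p\neq2$ we go beyond \cite{AAK} and \cite{BM2} in another direction. On a simple Lie algebra the product vanishes even
if the non-linear axiom of a CPA-structure is dropped, see Theorem \ref{bider}. Whether this is so was asked by Bre\v{s}ar and
Zhao \cite{BZ}. Examples show that the axiom cannot be dropped for $p=2$, nor for perfect modular Lie algebras.

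Tautness is not needed for any of this, but we return to it in the last section. We prove the conjecture for $p>3$ without
assuming that $\Lg$ is central simple, and we settle the $26$-dimensional example left open in \cite{BM2}. The general
conjecture for $p=2$ and $p=3$ is not settled here.

\section{Preliminaries}

Let $\Lg$ be a Lie algebra over a field $F$ of characteristic $p\ge0$. Its dimension is arbitrary unless stated otherwise.
We write $Z(\Lg)$ for the center and put $\Lg^{(1)}=[\Lg,\Lg]$ and $\Lg^{(2)}=[\Lg^{(1)},\Lg^{(1)}]$. We call $\Lg$
{\em perfect} if $\Lg^{(1)}=\Lg$, and {\em semisimple} if it has no nonzero abelian ideal, or equivalently no nonzero solvable
ideal. Simple Lie algebras are non-abelian, hence perfect and semisimple. The {\em centroid} of $\Lg$ consists of the linear
maps commuting with $\ad(\Lg)$.

\begin{defi}
A bilinear product $x\cdot y$ on $\Lg$ is a {\em CPA-structure} if
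\begin{align}
x\cdot y&=y\cdot x,\label{c1}\\
[x,y]\cdot z&=x\cdot(y\cdot z)-y\cdot(x\cdot z),\label{c2}\\
x\cdot[y,z]&=[x\cdot y,z]+[y,x\cdot z]\label{c3}
\end{align}
hold for all $x,y,z\in\Lg$. It is a {\em symmetric biderivation} if \eqref{c1} and \eqref{c3} hold. The zero product is
called {\em trivial}.
\end{defi}

Put $L(x)y=x\cdot y$ and $M(x)=L(x)+\ad(x)$. Axiom \eqref{c3} says that $L(x)$ is a derivation, that is,
\begin{equation}\label{Lad}
[L(x),\ad(y)]=\ad(x\cdot y).
\end{equation}

\begin{lem}\label{LM}
For a CPA-structure the maps $L,M\colon\Lg\to\Der(\Lg)$ are Lie algebra homomorphisms, and the ideals $\ker L$ and $\ker M$
commute.
\end{lem}

\begin{proof}
For $L$ this is \eqref{c2}. By \eqref{Lad} and \eqref{c1},
\[
[M(x),M(y)]=L([x,y])+\ad(x\cdot y)-\ad(y\cdot x)+\ad([x,y])=M([x,y]).
\]
If $a\in\ker M$ and $b\in\ker L$, then $[a,b]=-a\cdot b=-b\cdot a=0$.
\end{proof}

We will twice use the following observation.

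\begin{lem}\label{sign}
Let $p\neq2$. A trilinear map $f$ which is symmetric in its first two arguments and skew-symmetric in its last two
arguments is zero.
\end{lem}

\begin{proof}
We have $f(x,y,z)=-f(x,z,y)=-f(z,x,y)$. Applying this three times gives $f=-f$.
\end{proof}

\section{A question by Bre\v{s}ar and Zhao}

Bre\v{s}ar and Zhao \cite{BZ} asked whether some simple Lie algebra of characteristic $p\neq2$ has a nonzero symmetric
biderivation. Chen, Yao and Zhao \cite{CYZ} excluded the classical simple Lie algebras for $p\neq2,3$, and Witt algebras in
characteristic zero. Bajo, Benayadi and Oubba \cite{BBO} excluded all finite-dimensional perfect Lie algebras of characteristic
zero. We show that the answer is negative in general.

For $D\in\End(\Lg)$ consider the alternating trilinear map
\[
J_D(x,y,z)=[Dx,[y,z]]+[Dy,[z,x]]+[Dz,[x,y]].
\]
The maps $D$ with $J_D=0$ are known as {\em Hom-Lie structures} on $\Lg$, see \cite{MZ,SZZ}. The next proof starts by expanding
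$[x,y]\cdot[z,w]$ in two ways, a standard device for biderivations which is also used in \cite{BZ}.

\begin{lem}\label{hom}
Let $x\cdot y$ be a symmetric biderivation of $\Lg$ and $p\neq2$. Then $J_{L(x)}=0$ for all $x\in\Lg$.
\end{lem}

\begin{proof}
Write $xy$ for $x\cdot y$. Applying \eqref{c3} first to $[x,y]$, or first to $[z,w]$, we obtain
\begin{align*}
[x,y]\cdot[z,w]&=[[xz,w],y]+[[z,xw],y]+[x,[yz,w]]+[x,[z,yw]],\\
[x,y]\cdot[z,w]&=[[xz,y],w]+[z,[xw,y]]+[[x,yz],w]+[z,[x,yw]].
\end{align*}
Subtracting term by term and using the Jacobi identity gives
\[
[xz,[w,y]]+[xw,[y,z]]+[yz,[x,w]]+[yw,[z,x]]=0.
\]
Since $xy=yx$, the left side equals $J_{L(x)}(y,z,w)-J_{L(y)}(x,z,w)$. So $J_{L(x)}(y,z,w)$ is symmetric in $x,y$ and
skew-symmetric in $y,z$. It vanishes by Lemma \ref{sign}.
\end{proof}

\begin{thm}\label{bider}
Let $x\cdot y$ be a symmetric biderivation of a Lie algebra $\Lg$ of characteristic $p\neq2$, and let $I$ be the ideal
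generated by $\Lg\cdot\Lg$. Then
\[
[[I,I],[\Lg,\Lg]]=0.
\]
In particular, every symmetric biderivation of a simple or semisimple Lie algebra of characteristic $p\neq2$ is zero.
\end{thm}

\begin{proof}
For $D\in\End(\Lg)$ and $E\in\Der(\Lg)$ we have
\[
J_{[E,D]}(x,y,z)=EJ_D(x,y,z)-J_D(Ex,y,z)-J_D(x,Ey,z)-J_D(x,y,Ez).
\]
So $J_D=0$ implies $J_{[E,D]}=0$, as noted for inner $E$ in \cite[Lemma 1]{MZ}. Hence
\[
\Lh=\{a\in\Lg\mid J_{\ad(a)}=0\}
\]
is an ideal of $\Lg$. It contains $\Lg\cdot\Lg$ by Lemma \ref{hom} and \eqref{Lad}, so that $I\subseteq\Lh$. For all
$a,b,y,z\in\Lg$ we have
\begin{align*}
J_{\ad(a)}(b,y,z)&=\phantom{-}[[a,b],[y,z]]+[[a,y],[z,b]]+[[a,z],[b,y]],\\
J_{\ad(b)}(a,y,z)&=-[[a,b],[y,z]]+[[a,y],[z,b]]+[[a,z],[b,y]].
\end{align*}
For $a,b\in I$ both sides vanish, and hence $2[[a,b],[y,z]]=0$. This proves the first claim. It follows that $I$ is solvable,
so that $I=0$ if $\Lg$ is semisimple.
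\end{proof}

By \cite{BZ}, every skew-symmetric biderivation of a perfect Lie algebra with trivial center and $p\neq2$ has the form
$\gamma([x,y])$ with $\gamma$ in the centroid. Splitting a bilinear map into its symmetric and skew-symmetric parts, we
obtain the following.

\begin{cor}
Let $\Lg$ be a simple Lie algebra of characteristic $p\neq2$. Every bilinear map $\Lg\times\Lg\to\Lg$ which is a derivation
in each argument is given by $(x,y)\mapsto\gamma([x,y])$ for some $\gamma$ in the centroid of $\Lg$.
\end{cor}

The next two examples mark the limits of Theorem \ref{bider}.

\begin{ex}
Let $p>2$, $A=F[t]/(t^p)$ and $\partial=d/dt$. The semidirect product $\Lg=A\partial\ltimes A$ of the Witt algebra with the
abelian ideal $A$ is perfect of dimension $2p$. Put $(a\partial+u)\cdot(b\partial+v)=ab\in A$. This is a nonzero symmetric
biderivation, because $a(bc'-cb')=b(ac)'-c(ab)'$. So the theorem of \cite{BBO} on perfect Lie algebras has no modular analogue.
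\end{ex}

\begin{ex}
Let $p=2$ and let $\Lg$ be the simple Lie algebra with basis $(e,f,h)$ and brackets $[e,f]=h$, $[e,h]=e$, $[f,h]=f$. Put
$f\cdot f=e$, and let all other products of basis vectors be zero. Then $L(e)=L(h)=0$, and $L(f)=\ad(e)^2$ is a derivation.
So this is a symmetric biderivation which is not a multiple of the Lie bracket.
\end{ex}

\section{CPA-structures on arbitrary Lie algebras}

In this section $x\cdot y$ is a CPA-structure on an arbitrary Lie algebra $\Lg$. The following identity is proved over $\C$
in \cite[Proposition 3]{AAK}. For completeness we give a short proof for all $p\neq2$.

\begin{prop}\label{odd}
Let $p\neq2$. Then $\Lg^{(1)}\cdot(\Lg\cdot\Lg)=0$, and consequently $\Lg^{(2)}\cdot\Lg=0$.
\end{prop}

\begin{proof}
Write $xy$ for $x\cdot y$. Multiply the identity $x[y,z]=[xy,z]-[xz,y]$ by $w$ and remove the brackets by \eqref{c2}. This gives
\[
w(y(xz))-w(z(xy))=(xy)(zw)-z(w(xy))-(xz)(yw)+y(w(xz)).
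\]
Using \eqref{c2} again we rewrite it as
\begin{equation}\label{med}
(xy)(zw)-(xz)(yw)=[w,y](xz)-[w,z](xy).
\end{equation}
The left side is invariant under the three double transpositions of $x,y,z,w$. They transform the right side into
\begin{gather*}
[z,x](yw)-[z,w](xy),\qquad [y,w](xz)-[y,x](zw),\\
[x,z](yw)-[x,y](zw).
\end{gather*}
These three expressions and the right side of \eqref{med} add up to zero. Since $4\neq0$ in $F$, both sides of \eqref{med}
vanish. So $[w,y](xz)$ is symmetric in $z,y$ and skew-symmetric in $y,w$, and it is zero by Lemma \ref{sign}. Finally, for
$u,v\in\Lg^{(1)}$ we get $[u,v]z=u(vz)-v(uz)=0$.
\end{proof}

In characteristic $2$ the Lie bracket is commutative, and we can make use of a symmetry instead. Define
\[
x\circ y=M(x)y=x\cdot y+[x,y].
\]
This product is commutative, so by Lemma \ref{LM} it is a second CPA-structure on $\Lg$. Passing from $x\cdot y$ to $x\circ y$
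interchanges $L$ and $M$, and we have
\begin{equation}\label{sum}
[x,y]=x\cdot y+x\circ y.
\end{equation}

\begin{lem}\label{swap}
Let $p=2$. For all $x,y\in\Lg$ we have
\begin{align*}
M(x)L(y)&=M(y)L(x)=M(x\cdot y),\\
L(x)M(y)&=L(y)M(x)=L(x\circ y).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{c2} and \eqref{c3},
\begin{align*}
M(x)L(y)z+M(y)L(x)z&=x\cdot(y\cdot z)+y\cdot(x\cdot z)+[x,y\cdot z]+[y,x\cdot z]\\
&=[x,y]\cdot z+z\cdot[x,y]=0.
\end{align*}
Hence $x\circ(y\cdot z)$ is symmetric in $x,y$, and so in all three variables. In particular
$M(x\cdot y)z=z\circ(x\cdot y)=M(x)L(y)z$. The second line is the first one for the CPA-structure $x\circ y$.
\end{proof}

\begin{prop}\label{even}
Let $p=2$. For all $a,b,c,d\in\Lg$ the following statements hold.
\begin{itemize}
\item[(1)] $[a\cdot b,c\cdot d]\in\ker M$ and $[a\circ b,c\circ d]\in\ker L$.
\item[(2)] $[[a,b],[c,d]]=[a\cdot b,c\cdot d]+[a\circ b,c\circ d]$.
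\end{itemize}
\end{prop}

\begin{proof}
Consider a product of operators in which $L$ and $M$ alternate. By Lemma \ref{swap} the arguments of any two neighbouring
factors may be exchanged. So the operator
\[
M(a\cdot b)M(c\cdot d)=M(a)L(b)M(c)L(d)
\]
is symmetric in $a,b,c,d$. Therefore $M(a\cdot b)$ and $M(c\cdot d)$ commute, which means $M([a\cdot b,c\cdot d])=0$.
Interchanging the two CPA-structures gives the other half of $(1)$.

If an alternating product is applied to a vector, then by commutativity this vector may also be exchanged with the argument
of the last factor. By \eqref{sum} and Lemma \ref{swap},
\begin{align*}
[a\cdot b,c\circ d]&=(a\cdot b)\circ(c\circ d)+(c\circ d)\cdot(a\cdot b)\\
&=M(a)L(b)M(c)d+L(c)M(d)L(a)b,
\end{align*}
and both terms are symmetric in $a,b,c,d$. Hence
\[
[a\cdot b,c\circ d]=[c\cdot d,a\circ b]=[a\circ b,c\cdot d].
\]
So the two mixed terms cancel when we expand
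\[
[[a,b],[c,d]]=[a\cdot b+a\circ b,\,c\cdot d+c\circ d],
\]
and $(2)$ follows.
\end{proof}

Propositions \ref{odd} and \ref{even} together give the following structure theorem.

\begin{thm}\label{structure}
For every CPA-structure on a Lie algebra $\Lg$ over any field we have
\[
\Lg^{(2)}\subseteq\ker L+\ker M,
\]
and $L(\Lg^{(2)})\subseteq\Inn(\Lg)$. More precisely, for all $a,b,c,d,z\in\Lg$,
\[
[[a,b],[c,d]]\cdot z=\begin{cases}0&\text{ if }p\neq2,\\ [[a\cdot b,c\cdot d],z]&\text{ if }p=2.\end{cases}
\]
\end{thm}

Under the additional assumption that the structure is inner, i.e., that $x\cdot y=[\phi(x),y]$ for an endomorphism $\phi$ of
$\Lg$, related decompositions were obtained in \cite{BM1} and \cite[Proposition 5.4]{BM2}. The next example shows that
$\Lg^{(2)}$ cannot be replaced by any term of the lower central series, in any characteristic. Over $\C$ it is the algebra
${\rm P}_{16}$ of \cite{AAK}.

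\begin{ex}
Let $\Lg$ have the basis $(e,u,v)$, with nonzero brackets and products
\[
[e,u]=u,\quad[e,v]=v,\qquad e\cdot v=v\cdot e=v,\quad u\cdot u=v.
\]
The maps $L(e)$ and $L(u)$ kill $e$ and preserve $Fu+Fv$, so they are derivations, and $L(v)=-\ad(v)$. We have
$[L(e),L(u)]=L(u)$, $[L(e),L(v)]=L(v)$ and $[L(u),L(v)]=0$. So this is a CPA-structure over every field. Here $\ker L=0$ and
$\ker M=Fv$. The element $u$ lies in all terms of the lower central series, but not in $\ker L+\ker M$.
\end{ex}

\section{CPA-structures on perfect and semisimple Lie algebras}

We can now prove the main result. Part $(1)$ is \cite[Corollary 7]{AAK} for $F=\C$.

\begin{thm}\label{main}
Let $\Lg$ be a perfect Lie algebra of any dimension over a field of characteristic $p\ge0$.
\begin{itemize}
\item[(1)] If $p\neq2$, then every CPA-structure on $\Lg$ is trivial.
\item[(2)] If $p=2$, then the CPA-structures on $\Lg$ are in bijection with the ordered pairs $(\La,\Lb)$ of perfect ideals
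such that $\Lg=\La+\Lb$ and $[\La,\Lb]=0$. The structure belonging to $(\La,\Lb)$ is
\begin{equation}\label{prod}
(a+b)\cdot(a'+b')=[a,a'],\qquad a,a'\in\La,\;b,b'\in\Lb.
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
Since $\Lg^{(2)}=\Lg$, part $(1)$ follows from Proposition \ref{odd}. Let $p=2$ and let $x\cdot y$ be a CPA-structure.
By Theorem \ref{structure} and Lemma \ref{LM}, $\Lg$ is the sum of the commuting ideals $\ker M$ and $\ker L$. Put
$\La=[\ker M,\ker M]$ and $\Lb=[\ker L,\ker L]$. These ideals commute, and $\Lg=[\Lg,\Lg]=\La+\Lb$. We have
\[
\La=[\ker M,\Lg]=[\ker M,\La]=[\Lg,\La]=[\La,\La],
\]
and $\Lb$ is perfect for the same reason. For $a\in\La$ and $b\in\Lb$ we have $L(a+b)=\ad(a)$, which gives \eqref{prod}.

Conversely, let $(\La,\Lb)$ be such a pair. Since $\La\cap\Lb$ is central, $L(a+b)=\ad(a)$ is a well-defined map
$\Lg\to\Der(\Lg)$. It is a homomorphism because $[\La,\Lb]=0$, and the product \eqref{prod} is commutative because $p=2$.
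So it is a CPA-structure. It determines the pair, since $\La$ is spanned by $\Lg\cdot\Lg$ and $\Lb$ by $\Lg\circ\Lg$.
\end{proof}

\begin{cor}
Let $\Lg$ be a simple Lie algebra of any dimension over any field. For $p\neq2$ its only CPA-structure is the trivial one.
For $p=2$ its only CPA-structures are the trivial one and the adjoint one $x\cdot y=[x,y]$.
\end{cor}

This contains Theorem $5.7$ and Proposition $5.9$ of \cite{BM2}. In finite dimension we can also count the structures.

\begin{cor}\label{count}
Let $\Lg$ be a finite-dimensional perfect Lie algebra of characteristic $2$, and write $\Lg/Z(\Lg)$ as a direct sum of $r$
nonzero indecomposable ideals. Then $\Lg$ has exactly $2^r$ CPA-structures.
\end{cor}

\begin{proof}
Put $Z=Z(\Lg)$ and $\ov{\Lg}=\Lg/Z$. If $[x,\Lg]\subseteq Z$, then $[x,\Lg]=[x,[\Lg,\Lg]]=0$. So $\ov{\Lg}$ has trivial center.
A pair $(\La,\Lb)$ as in Theorem \ref{main} therefore gives a direct decomposition $\ov{\Lg}=\ov{\La}\oplus\ov{\Lb}$ into ideals.
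The pair can be recovered from it, because $\La=[\La+Z,\La+Z]$ and likewise for $\Lb$.

Conversely, given such a decomposition, let $A,B\subseteq\Lg$ be the preimages of the summands, and put $\La=[A,A]$ and
$\Lb=[B,B]$. The summands are perfect, so $A=\La+Z$ and $B=\Lb+Z$. Hence $\La$ and $\Lb$ are perfect. They commute because
$[A,B]\subseteq Z$, and $\Lg=[\Lg,\Lg]=\La+\Lb$.

It remains to count the ordered decompositions of $\ov{\Lg}$. Each of the $r$ indecomposable summands $\Lh$ is perfect, so
\[
\Lh=[\Lh,\ov{\Lg}]=(\Lh\cap\ov{\La})\oplus(\Lh\cap\ov{\Lb}).
\]
Thus $\Lh$ lies in $\ov{\La}$ or in $\ov{\Lb}$, and there are exactly $2^r$ choices.
\end{proof}

For instance, the $6$-dimensional simple Lie algebra in \cite[Example 5.11]{BM2} has $r=1$ over $\F_2$ and $r=2$ over
$\ov{\F}_2$. This accounts for the two, respectively four, structures listed there.

Semisimple modular Lie algebras need not be perfect. For $p\neq2$ they have only the trivial CPA-structure by Theorem
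\ref{bider}. For $p=2$ the answer is as follows.

\begin{thm}
Let $\Lg$ be a semisimple Lie algebra of characteristic $2$. The CPA-structures on $\Lg$ are exactly the products
$x\cdot y=\pi([x,y])$, where $\La$ and $\Lb$ are ideals with $\La\cap\Lb=0$ and $\Lg^{(1)}\subseteq\La\oplus\Lb$, and
$\pi\colon\La\oplus\Lb\to\La$ is the projection.
\end{thm}

\begin{proof}
Let $x\cdot y$ be a CPA-structure, and put $\La=\ker M$, $\Lb=\ker L$ and $I=\La+\Lb$. The ideal $\La\cap\Lb$ is abelian by
Lemma \ref{LM}, hence zero. The centralizer $C$ of $I$ is an ideal. By Theorem \ref{structure}, $C^{(2)}$ lies in the abelian
ideal $C\cap I$. So $C$ is solvable, and $C=0$. A derivation $D$ which vanishes on $I$ satisfies $[D\Lg,I]=0$, and is
therefore zero.

The derivation $M(x\cdot y)$ vanishes on $\La$, since $(x\cdot y)\circ a=M(a)(x\cdot y)$. It vanishes on $\Lb$, since it equals
$M(x)L(y)$ by Lemma \ref{swap} and $L(y)b=L(b)y$. Hence $x\cdot y\in\La$, and by symmetry $x\circ y\in\Lb$. Now \eqref{sum}
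shows that $\Lg^{(1)}\subseteq\La\oplus\Lb$ and $x\cdot y=\pi([x,y])$.

Conversely, $\pi$ is idempotent and commutes with the adjoint action of $\Lg$. So for the product $\pi([x,y])$ both
\eqref{c2} and \eqref{c3} follow from the Jacobi identity, and \eqref{c1} holds because $p=2$.
\end{proof}

\section{Taut Lie algebras}

In this section all Lie algebras and modules are finite-dimensional. Recall that $\Lg$ is {\em taut} if
$\phi(\Lg)\subseteq\Inn(\Lg)$ for every homomorphism $\phi\colon\Lg\to\Der(\Lg)$. Conjecture $4.8$ of \cite{BM2} asserts this
for all simple modular Lie algebras. It is proved there for central simple Lie algebras with $p>3$, using that $\Out(\Lg)$ is
then solvable \cite[Corollary 3.13]{BM2}. If the centroid is an inseparable extension of $F$, there may be further derivations,
which act non-trivially on the centroid. The following lemma deals with them.

\begin{lem}\label{abelian}
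Let $K/F$ be a finite field extension. Every abelian $F$-subalgebra $\La$ of $\Der_F(K)$ satisfies $\dim_F\La<[K:F]$.
\end{lem}

\begin{proof}
Let $E\subseteq K$ be the subfield annihilated by $\La$, and let $D_1,\ldots,D_r\in\La$ be a $K$-basis of $K\La$. For
$D=\sum c_iD_i\in\La$ and $D'\in\La$ we have $0=[D',D]=\sum D'(c_i)D_i$. So all $c_i$ lie in $E$, and $\dim_F\La\le r[E:F]$.
The $D_i$ are linearly independent in the $K$-vector space $\Hom_E(K/E,K)$. Hence $r\le[K:E]-1$.
\end{proof}

\begin{thm}
Every simple Lie algebra over an arbitrary field of characteristic $p>3$ is taut.
\end{thm}

\begin{proof}
The centroid $K$ of $\Lg$ is a finite field extension of $F$, and $\Lg$ is central simple over $K$, see \cite[Chapter X]{JAC}.
For $D\in\Der_F(\Lg)$ the map $c\mapsto[D,c]$ is an $F$-derivation of $K$. This defines a homomorphism
$\sigma\colon\Der_F(\Lg)\to\Der_F(K)$ with kernel $\Der_K(\Lg)$.

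Let $\phi\colon\Lg\to\Der_F(\Lg)$ be a homomorphism. For $x\neq0$ the subalgebra $Kx$ of $\Lg$ is abelian of dimension
$[K:F]$. So $\sigma\phi$ is not injective by Lemma \ref{abelian}, and it is zero because $\Lg$ is simple. Thus
$\phi(\Lg)\subseteq\Der_K(\Lg)$. Since $\Der_K(\Lg)/\Inn(\Lg)$ is solvable and $\Lg$ is perfect, $\phi(\Lg)\subseteq\Inn(\Lg)$.
\end{proof}

Now let $\Ls$ be either $\mathfrak{psl}_3(F)$ with $p=3$, or the simple ideal generated by the short root vectors in the
Chevalley algebra $\Lf_4$ with $p=2$. Put $n=\dim\Ls$, so that $n=7$ or $n=26$. In both cases $\Out(\Ls)\cong\Ls$, see
\cite[Propositions 3.5 and 3.8]{BM2}. Tautness was verified in \cite{BM2} by a computer calculation for the first algebra
over $\F_3$, and was left open for the second one.

We have $\Ls\cong\operatorname{Lie}(G)/Z$, where $G$ is the simply connected split group of type $A_2$, respectively $D_4$, and $Z$
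is the center of $\operatorname{Lie}(G)$. In the second case this holds because $\Ls\cong\Lf_4/\Ls$ is the image of the long root
subalgebra of $\Lf_4$. In particular, $\Ls$ is a restricted Lie algebra.

\begin{lem}\label{small}
Let $F$ be algebraically closed. Every non-trivial irreducible $\Ls$-module $V$ with $\dim V\le n$ is isomorphic to the
adjoint module.
\end{lem}

\begin{proof}
Let $\chi\in\Ls^*$ be the $p$-character of $V$, so that $x^p-x^{[p]}$ acts as the scalar $\chi(x)^p$. Suppose that $\chi\neq0$.
Let $e$ be a root vector for the highest root $\theta$. Its $G$-conjugates span a nonzero ideal, hence all of $\Ls$. Twisting
$V$ by an element of $G$ we may assume that $\chi(e)\neq0$. Since $e^{[p]}=0$, the element $e$ acts invertibly.

There are $m$ unordered pairs of roots $\{\beta_i,\gamma_i\}$ with sum $\theta$, where $m=1$ for $A_2$ and $m=4$ for $D_4$.
Suitable root vectors $x_i,y_i$ span together with $e$ a Heisenberg algebra with $[x_i,y_i]=e$. The coroot $t$ of $\beta_1$
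satisfies $[t,e]=e$, $[t,x_i]=k_ix_i$ and $[t,y_i]=(1-k_i)y_i$ with integers $k_i$. So the operators
\[
X_0=te^{-1},\quad Y_0=e,\quad X_i=x_ie^{-k_i},\quad Y_i=y_ie^{k_i-1}\qquad(1\le i\le m)
\]
on $V$ satisfy $[X_i,Y_j]=\delta_{ij}$ and $[X_i,X_j]=[Y_i,Y_j]=0$ for $0\le i,j\le m$. The irreducible modules of this Weyl
algebra have dimension $p^{m+1}$, which is $9$, respectively $32$. This contradicts $\dim V\le n$.

Hence $\chi=0$. By Curtis' theorem $V$ comes from the simple $G$-module with a restricted highest weight $\lambda$, see
\cite[II.3]{JAN}, and $\lambda$ vanishes on $Z$. Denote the simple coroots by $h_i$ and the fundamental weights by $\varpi_i$.
For $A_2$ the center $Z$ is spanned by $h_1-h_2$. So $\lambda=a(\varpi_1+\varpi_2)$ with $a\in\{1,2\}$, and $a=2$ gives the
Steinberg module of dimension $27$. For $D_4$ the center is spanned by $h_1+h_3$ and $h_1+h_4$. So
$\lambda=a(\varpi_1+\varpi_3+\varpi_4)+b\varpi_2$ with $a,b\in\{0,1\}$, and for $a=1$ the Weyl group orbit of $\lambda$ has at
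least $96$ elements. In both cases only $\lambda=\theta$ remains, which gives the adjoint module.
\end{proof}

\begin{thm}
Both Lie algebras $\Ls$ are taut, over every field of the respective characteristic.
\end{thm}

\begin{proof}
An outer derivation stays outer under field extensions, so we may assume that $F$ is algebraically closed. Let
$\phi\colon\Ls\to\Der(\Ls)$ be a nonzero homomorphism. A module for a perfect Lie algebra is trivial if all its composition
factors are. So the $n$-dimensional representation $\phi$ has a non-trivial composition factor, and by Lemma \ref{small} it is
equivalent to the adjoint one. Thus $\phi(x)=\alpha\ad(x)\alpha^{-1}$ for some $\alpha\in GL(\Ls)$. The bracket
\[
\mu(x,y)=\alpha^{-1}[\alpha x,\alpha y]
\]
has derivation algebra $\alpha^{-1}\Der(\Ls)\alpha$, which contains $\Inn(\Ls)$. In other words, $\mu$ lies in
$H=\Hom_{\Ls}(\Lambda^2\Ls,\Ls)$.

Since the adjoint module is irreducible, $\dim H\le(\dim\Lambda^2\Ls)/n<n$. The natural action of $\Der(\Ls)$ on $H$ factors
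through $\Out(\Ls)\cong\Ls$, so it is trivial by Lemma \ref{small}. Hence $\Der(\Ls)\subseteq\alpha^{-1}\Der(\Ls)\alpha$, and
conjugation by $\alpha$ is an automorphism of $\Der(\Ls)$. The ideal $\Inn(\Ls)$ is simple and has trivial centralizer, so it
is the only minimal ideal of $\Der(\Ls)$. Therefore $\phi(\Ls)=\alpha\Inn(\Ls)\alpha^{-1}=\Inn(\Ls)$.
\end{proof}

\begin{rem}
By \cite[Lemma 4.5]{BM2} this means that the extension
\[
0\to\Ls\to\Lf_4\to\Ls\to0
\]
in characteristic $2$ does not split, as was expected in \cite[Remark 4.7]{BM2}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AAK} H. Abdelwahab, K. Abdurasulov, I. Kaygorodov: {\em The algebraic and geometric classification of commutative
post-Lie algebras}. arXiv:2602.00614 (2026).

\bibitem{BBO} I. Bajo, S. Benayadi, H. Oubba: {\em Non-existence of symmetric biderivations on finite-dimensional perfect Lie
algebras}. arXiv:2503.13059 (2025).

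\bibitem{BZ} M. Bre\v{s}ar, K. Zhao: {\em Biderivations and commuting linear maps on Lie algebras}. J. Lie Theory \textbf{28}
(2018), 885--900.

\bibitem{BD} D. Burde, K. Dekimpe: {\em Post-Lie algebra structures on pairs of Lie algebras}. arXiv:1505.00955 (2015).

\bibitem{BDV} D. Burde, K. Dekimpe, K. Vercammen: {\em Affine actions on Lie groups and post-Lie algebra structures}.
arXiv:1109.0251 (2011).

\bibitem{BM1} D. Burde, W. A. Moens: {\em Commutative post-Lie algebra structures on Lie algebras}. arXiv:1512.05096 (2015).

\bibitem{BM2} D. Burde, W. A. Moens: {\em A Zassenhaus conjecture and CPA-structures on simple modular Lie algebras}.
arXiv:2001.04822 (2020).

\bibitem{BMP} D. Burde, W. A. Moens, P. P\'aez-Guill\'an: {\em Counterexamples to the Zassenhaus conjecture on simple modular
Lie algebras}. J. Algebra \textbf{629} (2023), 21--37.

\bibitem{BUZ} D. Burde, P. Zusmanovich: {\em Commutative post-Lie algebra structures on Kac--Moody algebras}.
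arXiv:1805.04267 (2018).

\bibitem{CYZ} Q. Chen, Y. Yao, K. Zhao: {\em Biderivations of Lie algebras}. arXiv:2406.06376 (2024).

\bibitem{JAC} N. Jacobson: {\em Lie algebras}. Interscience, New York (1962).

\bibitem{JAN} J. C. Jantzen: {\em Representations of algebraic groups}. Second edition, Amer. Math. Soc., Providence (2003).

\bibitem{MZ} A. Makhlouf, P. Zusmanovich: {\em Hom-Lie structures on Kac--Moody algebras}. J. Algebra \textbf{515} (2018),
278--297.

\bibitem{SZZ} J. Sun, C. Zhang, H. Zhu: {\em Classification of Hom--Lie structures on finite-dimensional simple Lie algebras}.
arXiv:2610.25056 (2026).

\bibitem{VAL} B. Vallette: {\em Homology of generalized partition posets}. J. Pure Appl. Algebra \textbf{208} (2007), 699--725.

\end{thebibliography}

\end{document}
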